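# Polynomials and configurations of bounded multiplicity, in and beyond the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge3$, the jet map from the space of monic polynomials of degree $d$ with no $n$-fold root to $\Omega^2\mathbb CP^{n-1}$ is known to be a homotopy equivalence up to dimension $(2n-3)([d/n]+1)-1$. We show that, for large $d$, it remains one for $2n-4$ further dimensions, apart from a single kernel of order two. We also replace the plane by any open or closed manifold of dimension at least two, and obtain a homotopy range of slope $2-3/n$. When $n$ is a power of two, this slope is optimal on every open manifold.

## §1 Introduction

*Polynomials and double loop spaces*

Let $\mathrm{SP}^d_n(\mathbb C)$ be the space of monic complex polynomials of degree $d$ whose roots all have multiplicity less than $n$. We assume $n\ge3$ throughout. A map is a *homotopy equivalence up to dimension* $m$, or is *$m$-connected*, if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$. Building on work of Arnold [Ar], Segal [Se] and Vassiliev [Va], the following was proved in [GKY].

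**Theorem (Guest–Kozlowski–Yamaguchi).** *The jet map*
$$j^d_n:\mathrm{SP}^d_n(\mathbb C)\to\Omega^2_d\mathbb CP^{n-1},\qquad f\mapsto[f;f';\dots;f^{(n-1)}]$$
*is a homotopy equivalence up to dimension $(2n-3)[d/n]$.*

Put $k=[d/n]$ and $N=(2n-3)(k+1)$. The best range known is that of [KY1], [KY2].

**Theorem (Kozlowski–Yamaguchi).** *The jet map is a homotopy equivalence up to dimension $N-1$.*

The number $N-1$ cannot be raised, because the relative homology in dimension $N$ is nonzero. Our first result determines the failure there, and shows that it is isolated.

**Theorem (Theorem 2.3).** *Let $k\ge2$ and $t=\min\{2n-5,[(k-1)/3]\}$. The homomorphism induced by $j^d_n$ on $\pi_i$ is surjective for all $i\le N+t$. It is injective for all $i<N+t$ except $i=N-1$, where its kernel is $\mathbb Z/2$.*

For $k\ge 6n-14$ we have $N+t=(2n-3)(k+2)-2$. The case $k=1$ is also settled in Theorem 2.3.

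*Remark.* In Theorem 1.4 of [KY2] the jet map is stated to be bijective on $\pi_{N-1}$. This holds in homology, but not in homotopy. For $n=d=4$, for example, the homomorphism is $\pi_9(S^5)=\mathbb Z/2\to\pi_{11}(S^7)=0$.

*Arbitrary manifolds*

For a manifold $M$ of dimension $r\ge2$, let $\mathrm{SP}^d_n(M)$ be the subspace of the symmetric product $\mathrm{SP}^d(M)$ where all multiplicities are less than $n$. The jet map generalizes to a scanning map
$$s_d:\mathrm{SP}^d_n(M)\to\Gamma_d(M),$$
whose target is a component of a space of sections with fibre $\mathrm{SP}^{n-1}(S^r)$.

For open $M$, Kallel [Ka1] showed that $s_d$ becomes a homotopy equivalence as $d\to\infty$. Kupers and Miller obtained a homological range of slope $1/(2n-2)$ in [KM1], and improved it for oriented $M$ in [KM2]. Rational ranges are given in [KMT]. Homological ranges for jet maps on compact Riemann surfaces follow from [Au]. To our knowledge, the integral ranges available for $r\ge3$ concern homology and have slope at most $1$.

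**Theorem (Theorem 4.1).** *Let $M$ be connected, and either closed or the interior of a compact manifold. Suppose that $\pi_1M$ is generated by $b$ elements. Then $s_d$ is a homotopy equivalence up to a dimension which is at least*
$$\max\Big\{\,d,\ \Big(2-\frac3n\Big)(d+1)-\Big(1-\frac3n\Big)b-1\Big\}.$$

The precise bound is given in Definition 3.1. For $M=\mathbb C$ it equals $N-1$. No orientability is assumed.

**Theorem (Theorem 5.1).** *If $n$ is a power of $2$ and $M$ is open, then for every $k\ge1$ the map $s_{nk-1}$ fails to be surjective on $H_{(2n-3)k}(-;\mathbb F_2)$.*

We do not determine the optimal slope when $r\ge3$ and $n$ is not a power of $2$. We claim nothing new for $n=2$.

*Methods*

The first theorem combines the stable splitting of $\mathrm{SP}^d_n(\mathbb C)$ with the Brown–Gitler description of its summands, and with the absence of spherical classes in $\Omega^2S^{2n-1}$. Such classes were studied by Zare [Za].

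For the second theorem we stratify the symmetric product by multiplicities, as in [Ar], [Se] and [KMT]. Those arguments use Poincaré duality, which holds only rationally when $r\ge3$. We use local cohomology instead, and control the normal cones by an estimate from [Ka2]. A related local argument appears in [KS]. Closed manifolds are treated by evaluating at a point, an idea of McDuff [Mc].

The plane is treated in §2, stabilization in §3, scanning in §4 and sharpness in §5. The Appendix proves the fact about spherical classes that we need.

## §2 The planar case

*Basic definitions*

Write $c=2n-3$ and $A_d(M)=\mathrm{SP}^d_n(M)$. Manifolds are smooth, connected and of dimension $r\ge2$. They are either closed or *open*, which will mean the interior of a compact manifold with nonempty boundary.

For open $M$, fix a closed half-ball centred at a boundary point. Let $\bar B$ be its intersection with $M$, let $B$ be the interior of $\bar B$, and put $M'=M-\bar B$. The stabilization map $\sigma:A_{d-1}(M)\to A_d(M)$ pushes a configuration into $M'$ and adds a point of $B$.

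In this section $A_d=A_d(\mathbb C)$ and $Y=\Omega^2S^{c+2}\simeq\Omega^2_d\mathbb CP^{n-1}$. By Theorems 2.2 and 2.4 of [GKY], the jet map may be identified with the scanning map, and it induces an equivalence $\lim_dA_d\simeq Y$. Juxtaposition of configurations corresponds to the loop product. We regard $j^d_n$ as an inclusion. The space $A_d$ is $(c-1)$-connected, being the complement in $\mathbb C^d$ of a variety of complex codimension at least $n-1$.

Let $D_j$ be the Thom space of $c$ copies of the permutation bundle over the space of $j$ distinct unordered points in $\mathbb C$. It is $(cj-1)$-connected. Since $c$ is odd, $H_{cj}(D_j;\mathbb Z)=\mathbb Z/2$ for $j\ge2$. We use three known results.

**(a)** There are stable equivalences $Y\simeq\bigvee_{j\ge1}D_j$ ([Sn]) and $A_d\simeq\bigvee_{j=1}^{[d/n]}D_j$ ([Va], [CCMM]; see [KY2, Theorem 1.10]).

**(b)** ([CLM]) The homology of $Y$ with coefficients in $\mathbb F_p$ is
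$$\mathbb F_2[x_0,x_1,\dots]\quad(p=2),\qquad \Lambda[x_0,x_1,\dots]\otimes\mathbb F_p[y_1,y_2,\dots]\quad(p\text{ odd}).$$
Here $x_i$ and $y_i$ have weight $p^i$, and dimensions $p^i(c+1)-1$ and $p^i(c+1)-2$. Steenrod operations preserve weight, and the part of weight $j$ is $\tilde H_*(D_j;\mathbb F_p)$. For $p=2$ the $x_i$ are primitive and $Sq^1_*x_i=x_{i-1}^2$.

**(c)** ([Ma], [BP]) Over the mod $2$ Steenrod algebra $\mathcal A$,
$$\tilde H^*(D_j;\mathbb F_2)\cong\Sigma^{cj}\,\mathcal A/\mathcal A\{\chi(Sq^i):i>[j/2]\}.$$

*The relative groups*

Let $k=[d/n]\ge1$, and let $N$ and $t$ be as in §1.

**Lemma 2.1.** (1) *With coefficients in $\mathbb Z$ or $\mathbb F_p$, we have $H_i(Y,A_d)\cong\bigoplus_{j>k}\tilde H_i(D_j)$.*

(2) *The class $x_0^{k+1}$ is not in the image of $H_*(A_d;\mathbb F_2)$.*

*Proof.* We use Dold's transfer argument, as in [Mc]. Summing over the subconfigurations of size $f$ gives a map $A_e\to\mathrm{SP}^{\binom ef}(A_f)$, and hence a homomorphism $\tau_{e,f}:H_*(A_e)\to H_*(A_f)$. These satisfy $\tau_{e,e}=1$ and
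$$\tau_{e,f}\,\sigma_*=\tau_{e-1,f}+\sigma_*\tau_{e-1,f-1}.$$
By Lemma 2 of [Do], the transfers give an isomorphism
$$H_*(A_e)\cong\bigoplus_{f\le e}\operatorname{coker}\big(\sigma_*:H_*(A_{f-1})\to H_*(A_f)\big),$$
under which $\sigma_*$ is the inclusion of the terms with $f<e$. So $H_*(A_d)\to H_*(Y)$ is split injective. Now (1) follows from (a), by cancellation for finitely generated abelian groups.

In particular $A_n\simeq S^c$, and its fundamental class $x$ maps to $x_0$. Put $e=n(k+1)$. Placing copies of $x$ in $k+1$ disjoint discs gives a class $x^{k+1}\in H_N(A_e;\mathbb F_2)$, whose image in $Y$ is $x_0^{k+1}\ne0$.

A proper subconfiguration has fewer than $n$ points in one of the discs, and $A_f$ is contractible for $f<n$. Hence $\tau_{e,f}(x^{k+1})=0$ for all $f<e$. By the displayed isomorphism, $x^{k+1}$ does not come from $A_{e-1}$. Since $d<e$ and $H_*(A_e)\to H_*(Y)$ is injective, (2) follows. ∎

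**Proposition 2.2.** *The group $\pi_i(Y,A_d)$ is $\mathbb Z/2$ for $i=N$, and is zero for all other $i\le N+t$.*

*Proof.* Let $Z=Y/A_d$. By Lemma 2.1 the pair $(Y,A_d)$ is $(N-1)$-connected. Since $A_d$ is $(c-1)$-connected, the Blakers–Massey theorem gives $\pi_i(Y,A_d)\cong\pi_i(Z)$ for $i\le N+c-2$. As $t\le c-2$, it suffices to show that the nonzero class
$$u:Z\to K(\mathbb Z/2,N)$$
is $(N+t+1)$-connected. Both spaces are simply connected and of finite type, so we may check this on homology modulo each prime.

Let $p$ be odd. Every generator in (b) other than $x_0$ has dimension at least $c+\frac13$ times its weight, and $x_0^2=0$. A nonzero monomial of weight $j>k$ therefore has dimension at least
$$cj+(j-1)/3\ \ge\ N+k/3\ >\ N+t.$$
So $\tilde H_i(Z;\mathbb F_p)=0$ for $i\le N+t$, while $K(\mathbb Z/2,N)$ has no reduced mod $p$ homology.

Let $p=2$ and $s\le t+1$. Then $s<c$ and $s\le[(k+1)/2]$. By Lemma 2.1(1) and (c), the dimension of $H^{N+s}(Z;\mathbb F_2)$ is that of $\mathcal A^s$.

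By Lemma 2.1(2), the image of $u$ in $H^N(Y;\mathbb F_2)$ takes the value $1$ on $x_0^{k+1}$. Its component of weight $k+1$ is therefore the generator of the cyclic module in (c). Hence $\theta u\ne0$ for every nonzero $\theta\in\mathcal A^s$. Thus $u^*$ is an isomorphism in dimensions at most $N+t+1$. ∎

*The jet map*

**Theorem 2.3.** *Suppose that $k\ge2$, or that $k=1$ and $n\ne3,5$. Then $j^d_n$ is surjective on $\pi_i$ for $i\le N+t$. It is injective on $\pi_i$ for $i<N+t$, except that its kernel on $\pi_{N-1}$ is $\mathbb Z/2$.*

*If $k=1$ and $n=3$ or $5$, it is bijective on $\pi_i$ for $i<N$, and its cokernel on $\pi_N$ is $\mathbb Z/2$.*

*Proof.* By Proposition 2.2, we need only decide whether
$$\pi_N(Y)\to\pi_N(Y,A_d)\cong H_N(Y,A_d;\mathbb F_2)=\mathbb Z/2$$
is zero. It factors through the mod $2$ Hurewicz homomorphism of $Y$. If $k\ge2$ then $N>2c$, and that homomorphism vanishes by Lemma A1.

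If $k=1$ then $A_d\simeq S^c$, and $j^d_n$ is the double suspension up to sign. Its kernel on $\pi_{2c-1}$ is generated by the Whitehead square. By [Ad] this vanishes exactly when $c=3$ or $7$. ∎

## §3 The stabilization map

*The range*

**Definition 3.1.** Let $b$ be the least number of generators of $\pi_1M$. For $e\ge0$ put
$$\nu(e)=\min\{\,2e-a-3k\ \mid\ 0\le a\le b,\ k\ge0,\ a+nk\le e\,\},$$
where $a$ and $k$ are integers. If $M$ is an open surface, require $a+nk=e$ instead, with $\min\emptyset=\infty$. Put $\mu(d)=\min_{e>d}\nu(e)$.

Since $k\le(e-a)/n$ and $a\le\min(b,e)$, we have
$$\nu(e)\ge\max\{\,e,\ (2-3/n)e-(1-3/n)b\,\}.\tag{1}$$

**Theorem 3.2.** *If $M$ is open, $\sigma:A_{e-1}(M)\to A_e(M)$ is $(\nu(e)-1)$-connected.*

The proof uses two published results. Write $\overline{\mathrm{SP}}^m=\mathrm{SP}^m/\mathrm{SP}^{m-1}$.

**(d)** ([Ka2, Theorem 1.3]) For $j\ge2$, the space $\overline{\mathrm{SP}}^m(S^j)$ is $(2m+j-3)$-connected.

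**(e)** ([KS, Theorem 1.1]) The inclusion $A_e(M)\to\mathrm{SP}^e(M)$ is an isomorphism on $\pi_1$. For $e\ge2$ this group is $H_1(M;\mathbb Z)$.

Let $X=\mathrm{SP}^e(M)$. Let $X'\cong\mathrm{SP}^{e-1}(M')\times B$ be the open set of configurations having one point in $B$ and the others in $M'$; it is empty if $e=0$. For $S\subset X$ put $S'=S\cap X'$. Then $\sigma$ is equivalent to the inclusion $A_e(M)'\to A_e(M)$.

Fix a local system $\mathcal L$ on $X$. For open sets $U\subset V\subset X$ put
$$h^i(V,U)=H^i(V,U\cup V';\mathcal L),\qquad h^i(V)=h^i(V,\emptyset).$$
By excision, these groups have exact sequences for triples, and they depend only on $S=V-U$. We also write them as $h^i_S$.

*Symmetric products*

The next lemma extends estimates of [Ka2] to local coefficients.

**Lemma 3.3.** *$h^i(X)=0$ for $i<\nu(e)$.*

*Proof.* The manifold $M$ is homotopy equivalent to a finite complex $L$ with one vertex and $b$ one-cells. If $r=2$, we take $L$ to be a wedge of circles. The pair $(X,X')$ is equivalent to $(\mathrm{SP}^eL,\mathrm{SP}^{e-1}L)$.

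Let $j_1,j_2,\dots$ be the dimensions of the cells of $L$ other than the vertex. Then $\mathrm{SP}^eL$ is obtained from $\mathrm{SP}^{e-1}L$ by attaching, in order of dimension, the pieces
$$P=\prod_v\mathrm{SP}^{e_v}(D^{j_v}),\qquad \textstyle\sum_v e_v=e.$$
Each is attached along the subspace $\partial P$ where some point lies on the boundary of its disc. As $P$ is the cone on $\partial P$, the local system is trivial on $P$. The piece therefore contributes the reduced cohomology, with constant coefficients, of
$$P/\partial P=\bigwedge_{e_v>0}\overline{\mathrm{SP}}^{e_v}(S^{j_v}).$$

If $j_v\ge2$, the corresponding factor has no reduced homology below dimension $2e_v$, by (d). If $j_v=1$, the factor is a circle for $e_v=1$. It is contractible for $e_v\ge2$, being a simplex modulo two of its facets.

So $h^i(X)=0$ for $i<2e-\min(b,e)$. If $r=2$, it vanishes unless $i=e\le b$. Taking $k=0$ in Definition 3.1 gives the lemma. ∎

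*The discriminant*

Let $S$ be a locally closed subset of $X$. Let $\mathcal H^q$ be the local cohomology sheaf on $S$. Its stalk at $\xi$ is the direct limit of the groups $H^q(O,O-S;\mathcal L)$, over neighbourhoods $O$ of $\xi$. The spectral sequence of local cohomology is
$$H^p(S,S';\mathcal H^q)\Longrightarrow h^{p+q}_S.\tag{2}$$
It is natural for restriction to open subsets of $X$. All our spaces are metrizable and locally contractible, so sheaf and singular cohomology agree for local systems.

**Lemma 3.4.** *There is a finite filtration of $X$ by open sets, beginning with $A_e(M)$, with the following properties. Each successive difference $S$ has associated integers $l\ge1$ and $m\ge nl$, with $m=nl$ if $r=2$, such that:*

(i) *the sheaves $\mathcal H^q$ are locally constant, and vanish for $q<2m-2l$;*

(ii) *the pair $(S,S')$ is weakly equivalent to a bundle of pairs over a connected base, with fibre $(A_{e-m}(M_0),A_{e-m}(M_0)')$. Here $M_0$ is an open manifold with the same $r$ and $b$ as $M$.*

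*Proof.* Suppose first that $r\ge3$. Call a point of a configuration *bad* if its multiplicity is at least $n$. For a partition $\lambda=(m_1,\dots,m_l)$ of $m$ with all $m_v\ge n$, let $S_\lambda$ consist of the configurations whose bad points have these multiplicities.

Under a small perturbation of a point of $S_\lambda$, the number $m$ cannot increase. If $m$ is unchanged, then either $l$ increases or we remain in $S_\lambda$. Ordering the strata by increasing $m$, and then by decreasing $l$, therefore gives a filtration by open sets.

Taking the centre of mass gives $\mathrm{SP}^m(\mathbb R^r)=\mathbb R^r\times W_m$. Here $W_m$ is an open cone, whose vertex $0$ corresponds to the points of multiplicity $m$. On one-point compactifications,
$$\overline{\mathrm{SP}}^m(S^r)=S^r\wedge W_m^+.\tag{3}$$
By (d), $\tilde H_q(W_m^+)=0$ for $q<2m-2$.

Choose disjoint balls around the bad points of some $\xi\in S_\lambda$. Near $\xi$, they identify $(X,S_\lambda)$ with the product of an open subset of $S_\lambda$ and the pair $(W,0)$, where $W=\prod_vW_{m_v}$. So $\mathcal H^q$ is locally constant, with stalk $\tilde H^q(\bigwedge_vW^+_{m_v};\mathcal L_\xi)$. This proves (i).

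Let $C_\lambda(M)$ be the space of configurations $\sum m_vp_v$ with the $p_v$ distinct. By isotopy extension, recording the bad points gives a fibre bundle $S_\lambda\to C_\lambda(M)$. Its fibre is $A_{e-m}(M_0)$, where $M_0=M-\{p_1,\dots,p_l\}$. Since $r\ge3$, we have $\pi_1M_0=\pi_1M$.

The inclusion $C_\lambda(M')\to C_\lambda(M)$ is a homotopy equivalence, and $S'_\lambda$ lies over $C_\lambda(M')$. Using isotopies supported in $M'$, we see that $S'_\lambda$ is a subbundle there, with fibre $A_{e-m}(M_0)'$. This proves (ii).

Now suppose that $r=2$. We use Arnold's strata
$$S_l=\{\,n\eta+\zeta\ \mid\ \eta\in\mathrm{SP}^l(M),\ \zeta\in A_{e-nl}(M)\,\}.$$
The map $(\eta,\zeta)\mapsto n\eta+\zeta$ is proper on $\mathrm{SP}^l(M)\times\mathrm{SP}^{e-nl}(M)$. Hence $\bigcup_{l'\ge l}S_{l'}$ is closed, and
$$S_l\cong\mathrm{SP}^l(M)\times A_{e-nl}(M),\qquad S_l'\cong\mathrm{SP}^l(M')\times A_{e-nl}(M)'.$$
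This gives (ii), with $m=nl$ and $M_0=M$. Both $X$ and $S_l$ are topological manifolds, and the codimension is $2m-2l$. By Poincaré duality, $\mathcal H^q$ vanishes except for $q=2m-2l$, where it is $\mathcal L$ twisted by the relative orientation sheaf. This gives (i). ∎

*Proof of Theorem 3.2.* We show by induction on $e$, for all open $M$ at once, that
$$H^i(A_e(M),A_e(M)';\mathcal L)=0\qquad\text{for }i<\nu(e)$$
and all local systems $\mathcal L$. For $e=0$ there is nothing to prove, since $\nu(0)=0$. By (e), we may assume that $\mathcal L$ is defined on $X$.

Let $S$ be a stratum as in Lemma 3.4. By (ii), the inductive hypothesis and the Serre spectral sequence, $(S,S')$ has no cohomology below dimension $\nu(e-m)$, for any local coefficients. By (i) and (2),
$$h^i_S=0\qquad\text{for }i<2m-2l+\nu(e-m).\tag{4}$$

If $(a,k)$ is allowed in the definition of $\nu(e-m)$, then $(a,k+l)$ is allowed in that of $\nu(e)$. Hence
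$$\nu(e)\le\nu(e-m)+2m-3l.$$
The bound in (4) is therefore at least $\nu(e)+l\ge\nu(e)+1$. It follows that $h^{i+1}(X,A_e(M))=0$ for $i<\nu(e)$. Lemma 3.3 and the exact sequence
$$h^i(X)\to h^i(A_e(M))\to h^{i+1}(X,A_e(M))$$
complete the induction.

If $e\ge3$ or $e>b$, then $\sigma$ is an isomorphism on $\pi_1$, by (e). The vanishing just proved, for all $\mathcal L$, gives the same vanishing for the relative homology of the universal covers. The theorem then follows from the Hurewicz theorem.

In the remaining cases $e\le2$ and $\nu(e)=e$. The assertion is then only that $\sigma$ is surjective on $\pi_{e-1}$, which is clear. ∎

## §4 The scanning map

*Open manifolds*

Let $T$ be the space of configurations in the closed unit disc of $\mathbb R^r$ with multiplicities less than $n$, where points on the boundary are discarded. Then $T\simeq\mathrm{SP}^{n-1}(S^r)$ by [Ka1], so $T$ is simply connected.

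Give $M$ a Riemannian metric, and form the bundle with fibre $T$ associated to the tangent bundle. Let $\Gamma(M)$ be its space of sections; if $M$ is open, we require sections to be the empty configuration at the boundary. The scanning map $s_d$ sends $\xi$ to the section whose value at $p$ is the part of $\xi$ lying in a small ball about $p$. In the open case, $\xi$ is first pushed away from the boundary. Let $\Gamma_d(M)$ be the component containing the image.

**(f)** ([Ka1, Theorem 1.3]) Suppose that $M$ is open and that $\pi_1(\lim_dA_d(\mathbb R^r))$ is abelian. Then scanning induces a homotopy equivalence from $\lim_dA_d(M)$ to a component of $\Gamma(M)$.

The limit is compatible with homotopy equivalences $\Gamma_d(M)\to\Gamma_{d+1}(M)$, which insert a fixed section over $B$. The hypothesis on $\pi_1$ holds by (e).

**Theorem 4.1.** *For every open or closed manifold $M$, the map $s_d:A_d(M)\to\Gamma_d(M)$ is a homotopy equivalence up to dimension $\mu(d)-1$.*

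By (1), this implies the statement in §1. For open $M$, it follows at once from Theorem 3.2 and (f).

*Closed manifolds*

*Proof of Theorem 4.1 for closed $M$.* Choose the metric so that the scanning radius is $1$, and so that the ball of radius $5$ about some point $p_0$ is Euclidean. Write $U(\rho)$ for the open ball of radius $\rho$ about $p_0$.

Let $M_0=M-\overline{U(3)}$. This manifold has the same $b$ as $M$; for surfaces, both numbers are $2-\chi(M)$. As a model for $\Gamma(M_0)$, take the sections over $M$ which are empty on $\overline{U(2)}$. By the open case, scanning on $A_f(M_0)$ is $(\mu(f)-1)$-connected, where $\mu$ is the function for $M$. For $f<0$ we put $A_f(M_0)=\emptyset$ and $\mu(f)=0$.

Put $P=A_d(M)$ and $Q=\Gamma_d(M)$. Both map to $T$ by evaluation at $p_0$. We write $P|V$ and $Q|V$ for the inverse images of a subset $V\subset T$.

For $\eta\in T$, let $\rho_1\le\rho_2\le\cdots$ be the distances of its points from the centre, continued by $1$'s, and let $\rho_0=0$. Define open sets
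$$T_j=\{\rho_{j+1}>0\},\qquad V_j=\{\rho_j<\rho_{j+1}\},\qquad V_j^\circ=V_j\cap T_{j-1}.$$
Then $T_{-1}=\emptyset$, $T_{n-1}=T$ and $T_j=T_{j-1}\cup V_j$. For $0\le j<n$, put
$$C_j=\mathrm{SP}^j(U(\tfrac12))\subset V_j,\qquad C_j^\circ=C_j\cap T_{j-1}=C_j-\{jp_0\}.$$

Taking unions of configurations and gluing sections gives a commutative square
$$\begin{array}{ccc}
C_j\times A_{d-j}(M_0)&\longrightarrow&P|V_j\\
\downarrow&&\downarrow\\
C_j\times\Gamma_{d-j}(M_0)&\longrightarrow&Q|V_j .
\end{array}$$
We claim that its rows are weak equivalences, and that they remain so with $C_j^\circ,V_j^\circ$ in place of $C_j,V_j$.

For the top row, shrink the $j$ innermost points towards $p_0$, by a factor going from $1$ to $\frac12$. At the same time, move the other points outwards by a radial isotopy of $U(4)$ which carries the radius $(\rho_j+\rho_{j+1})/2$ to $3$. This deformation preserves all the subspaces concerned. It also shows that $C_j\to V_j$ and $C_j^\circ\to V_j^\circ$ are equivalences.

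For the bottom row, note that $Q\to T$ is a fibration. Its fibre is connected, because $T$ is simply connected. Evaluation at $p_0$ is an equivalence from the space of sections over $\overline{U(2)}$ to $T$. So gluing identifies the fibre over each point of $C_j$ with a component of $\Gamma(M_0)$, up to equivalence. This component is $\Gamma_{d-j}(M_0)$ if $d\ge j$, and we use the same name for it otherwise. The claim follows.

The pair $(C_j,C_j^\circ)$ is $(2j-1)$-connected. This is clear for $j\le1$. For $j\ge2$, the space $C_j$ is contractible and $C_j^\circ\simeq S^{jr-1}/\Sigma_j$. The latter is the join of $S^{r-1}$ with the link of $W_j$, so it is simply connected. Its suspension is $\overline{\mathrm{SP}}^j(S^r)$, so (d) applies.

Now $P|T_j$ is the homotopy pushout of $P|T_{j-1}$ and $P|V_j$ along $P|V_j^\circ$, and likewise for $Q$. By the claim, $P|T_j\to Q|T_j$ is a composite of two maps. The first is a cobase change of $P|T_{j-1}\to Q|T_{j-1}$. The second is a cobase change of the pushout product of $C_j^\circ\to C_j$ with $s_{d-j}$, and is therefore $(2j+\mu(d-j)-1)$-connected.

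Since $\nu(e+j)\le\nu(e)+2j$, we have $2j+\mu(d-j)\ge\mu(d)$. The theorem follows by induction on $j$. ∎

## §5 Sharpness of the range

In this section $n$ is a power of $2$, and all coefficients are $\mathbb F_2$.

**Theorem 5.1.** *For every open $M$ and every $k\ge1$, the map $s_{nk-1}$ is not surjective on $H_{ck}$.*

So the slope $c/n=2-3/n$ cannot be increased for any open $M$. If $M$ is also simply connected, then $\mu(nk-1)=ck$, and Theorem 4.1 is exact for $d=nk-1$.

*The lowest class*

Nakaoka [Na] gave a basis of $\tilde H^*(\overline{\mathrm{SP}}^n(S^r))$. It consists of the monomials of weight $n$ in Serre's generators $Sq^I\iota$ of $H^*(K(\mathbb Z,r))$, where $Sq^I\iota$ has weight $2^{\operatorname{length}(I)}$. A generator of weight $w$ has dimension at least $r+2w-2$, with equality only for $I=(w,w/2,\dots,2)$.

For $r\ge3$, the only monomial of weight $n$ and dimension $r+2n-2$ is therefore $Sq^nSq^{n/2}\cdots Sq^2\iota$. Under the map $\Sigma^{r-2}\mathrm{SP}^n(S^2)\to\mathrm{SP}^n(S^r)$, it pulls back to the suspension of $\iota^n\ne0$.

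By (3), it follows that
$$H_{c+1}(\mathrm{SP}^n(\mathbb R^r),A_n(\mathbb R^r))\cong H_c(A_n(\mathbb R^r))\cong\mathbb F_2,$$
and that the second group is generated by the image $x$ of the fundamental class of $A_n(\mathbb C)$. Let $y$ be the generator of the first group, so that $\partial y=x$. Placing copies of $x$ in $k$ disjoint balls of $M'$ defines a class $x^k\in H_{ck}(A_{nk}(M))$.

**Proposition 5.2.** *Let $M$ be open and simply connected, with $r\ge3$. Then $H_{ck}(A_{nk}(M),A_{nk}(M)')\cong\mathbb F_2$, and $x^k$ is its nonzero element.*

*Proof.* We use induction on $k$, for all such $M$ at once. The case $k=0$ is trivial. Take $e=nk$, and write $h_i$ for the homology groups dual to the $h^i$ of §3.

Let $S_1=S_{(n)}$ and $S_2=S_{(n,n)}$; the latter is empty if $k=1$. Define open sets
$$X_0=A_e(M),\qquad X_1=X_0\cup S_1,\qquad X_2=X_1\cup S_2.$$
Since $b=0$, the bound in (4) equals $ck+3\lceil m/n\rceil-2l$. This is $ck+1$ for $S_1$, it is $ck+2$ for $S_2$, and it is at least $ck+3$ for every other stratum. The proof of Lemma 3.3 also gives $h_i(X)=0$ for $i<2nk=ck+3k$. The exact sequences of triples now yield an exact sequence
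$$h_{ck+2}(X_2,X_1)\xrightarrow{\ \partial\ }h_{ck+1}(X_1,X_0)\xrightarrow{\ \partial\ }h_{ck}(X_0)\to0.\tag{5}$$

Let $l=1$ or $2$, with $l\le k$. We claim that $h_{ck+l}(X_l,X_{l-1})\cong\mathbb F_2$, generated by $y^l\times x^{k-l}$. To see this, choose disjoint balls $B_1,\dots,B_l$ in $M'$. Let $M_0$ be the complement of their closures, and consider the open set
$$O=\mathrm{SP}^n(B_1)\times\dots\times\mathrm{SP}^n(B_l)\times A_{n(k-l)}(M_0)\subset X_l.$$

In total dimension $ck+l$, the spectral sequence (2) for $S_l$ has only the corner term
$$H^{c(k-l)}(S_l,S_l';\mathcal H^{l(c+1)}).$$
The same is true for $S_l\cap O$ in $O$. The sheaf $\mathcal H^{l(c+1)}$ has stalk $\mathbb F_2$, so it is constant.

The pair $(S_l\cap O,S_l'\cap O)$ is equivalent to a fibre of the bundle in Lemma 3.4(ii). By induction, the lowest cohomology group of this fibre is $\mathbb F_2$, in dimension $c(k-l)$. The monodromy on it is necessarily trivial. Hence restriction to $O$ is an isomorphism on the corner term. The Künneth formula in $O$ now proves the claim.

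For $k\ge2$ we have
$$\partial(y\times y\times x^{k-2})=x\times y\times x^{k-2}+y\times x\times x^{k-2}.$$
By the claim for $l=1$, each term on the right is the nonzero element of $h_{ck+1}(X_1,X_0)$. So the first map in (5) is zero. The second is therefore an isomorphism, and it sends $y\times x^{k-1}$ to $x^k$. ∎

*Proof of Theorem 5.1.* Embed $M$ in some $\mathbb R^q$ with $q\ge3$, so that $M'$ and $B$ lie on opposite sides of a hyperplane. The induced maps $A_e(M)\to A_e(\mathbb R^q)$ commute with stabilization up to homotopy, and they carry $x^k$ to $x^k$.

Suppose that $s_{nk-1}$ were surjective on $H_{ck}$. By (f), the class $x^k$ would agree, after stabilization, with a class from $A_{nk-1}(M)$. The same would then hold in $\mathbb R^q$.

For $\mathbb R^q$ we have $\nu(e)=2e-3[e/n]\ge ck+2$ whenever $e>nk$. By Theorem 3.2, further stabilization is injective on $H_{ck}(A_{nk}(\mathbb R^q))$. So $x^k$ itself would come from $A_{nk-1}(\mathbb R^q)$, contradicting Proposition 5.2. ∎

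## Appendix

Spherical classes in double loop spaces of spheres are treated in [Za]. Here is a short proof of the case used in §2.

**Lemma A1.** *Let $c\ge3$ be odd and $N>2c$. Then the Hurewicz homomorphism $\pi_N(Y)\to H_N(Y;\mathbb F_2)$ is zero, where $Y=\Omega^2S^{c+2}$.*

*Proof.* Suppose that $f:S^N\to Y$ has nonzero image. This image is primitive. By (b), the primitives are spanned by the classes $x_i^{2^l}$. These have distinct dimensions, so the image is one of them.

The image is also annihilated by the Steenrod operations, whereas $Sq_*^{2^l}(x_i^{2^l})=x_{i-1}^{2^{l+1}}$ for $i\ge1$. Hence it is $x_0^{2^l}$. Since $N>2c$ we have $l\ge2$, so $N/2$ is even.

Choose $v\in H^{N/2}(Y;\mathbb F_2)$ with $\langle v,x_0^{2^{l-1}}\rangle=1$. As $H_*(Y;\mathbb F_2)$ is primitively generated, $v^2=0$. Let $\mathfrak Pv\in H^N(Y;\mathbb Z/4)$ be the Pontryagin square of $v$.

Let $\phi:(S^c)^{2^l}\to Y$ be the loop product of copies of the bottom sphere, and let $z$ be the image of the integral fundamental class. The class $\phi^*v$ is the reduction of an integral class $E=\sum_It_I$. Here $I$ runs over the sets of $2^{l-1}$ factors, and $t_I$ is the product of their orientation classes.

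The $t_I$ have even dimension, so $E^2$ is twice a sum of $\frac12\binom{2^l}{2^{l-1}}$ terms, each equal to the top class up to sign. This number of terms is odd. Since $\phi^*\mathfrak Pv\equiv E^2$ modulo $4$, we obtain $\langle\mathfrak Pv,z\rangle=2$.

The integral Hurewicz image of $f$ has the form $z+2w$. Since $\mathfrak Pv$ reduces to $v^2=0$ modulo $2$, we have $\langle\mathfrak Pv,2w\rangle=0$. Thus $f^*\mathfrak Pv\ne0$. This is impossible, because $f^*v=0$. ∎
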